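# The Distance Spectrum of Random Boolean Formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of Hamming distances between solutions of a random $K$-SAT formula with $N$ variables and clause density $c\,2^K\ln 2$, for large fixed $K$. For $1/2<c<1$ we prove that, with high probability, this set is exactly two intervals of integers. This is the shape conjectured by Daudé, Mézard, Mora and Zecchina. We locate all the endpoints up to errors exponentially small in $K$. We also show that for $x\ne1/2$ the threshold for having two solutions at distance $Nx$ lies below its first moment bound by $(\min(x,1-x)+o_K(1))\,2^{K/2}e^{-KH(x)/2}$, where $H$ is the entropy function. The proofs use the first and second moments of pairs that are extremal under single flips.

## 1. Introduction and outline

An assignment of $N$ Boolean variables is a vector $\sigma\in\{-1,1\}^N$. The random formula $F=F_K(N,N\alpha)$ is the conjunction of $\lfloor N\alpha\rfloor$ independent uniform clauses, each on $K$ distinct variables. An assignment satisfying it is a *solution*. "With high probability" (w.h.p.) refers to the limit $N\to\infty$ at fixed $K$. With $d$ the Hamming distance, the *distance spectrum* of $F$ is
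$$\Delta(F)=\{d(\sigma,\tau):\ \sigma,\tau\text{ are solutions of }F\}.$$
The formula is *$x$-satisfiable* if $\Delta(F)$ has an element within $\sqrt N$ of $Nx$.

Daudé, Mézard, Mora and Zecchina [1] (see also [2]) proved that $x$-satisfiability has a sharp threshold $\alpha_N(K,x)$, asymptotically at most
$$\alpha_{UB}(K,x)=-\frac{\ln2+H(x)}{\ln\big(1-2^{1-K}+2^{-K}(1-x)^K\big)},\qquad H(x)=-x\ln x-(1-x)\ln(1-x).$$
For large $K$ they showed that the threshold is asymptotic to $2^K\ln2$ at $x=1/2$, and is at most about half of that at some smaller $x$. For $x\neq 1/2$ their lower bound was evaluated only numerically or heuristically. They proposed the following picture.

**Conjecture 1.1** ([1]). *For large $K$ and $\alpha$ in some interval, there are $x_1<x_2<x_3$ such that $F$ is w.h.p. $x$-satisfiable for $x\in[0,x_1]\cup[x_2,x_3]$, and w.h.p. not $x$-satisfiable for the other values of $x$.*

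They split it into two parts: the convergence of $\alpha_N(K,x)$ in $N$, and the shape of the threshold curve. This paper concerns the shape.

Later work showed that the solutions form exponentially many separated regions [3,4]. The bounds on diameters and separations in [3] come from the first moment and are one-sided. Kızıldağ [5] obtained leading-order existence results for equidistant tuples of solutions when $K=\Omega(\ln N)$. For fixed $K$, his result allows a small positive fraction of violated clauses. The satisfiability threshold is now known to converge and has been determined [6–9], and the condensation threshold is known for large $K$ [10]. These results do not describe $\Delta(F)$, whose endpoints are attained by very atypical pairs.

Throughout, we put
$$a=2^{-K}\alpha,\qquad f(x)=\ln2+H(x)-a\big(2-(1-x)^K\big),\qquad \bar x=\min(x,1-x).$$

**Theorem 1.2.** *For every $\varepsilon>0$ there is $K_0$ such that the following holds for $K\ge K_0$ and $\alpha=c\,2^K\ln2$.*

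1. *If $c\le\frac12-\varepsilon$, then w.h.p. $\Delta(F)=\{0,\dots,N\}$.*
2. *If $\frac12+\varepsilon\le c\le1-\varepsilon$, then $f$ has exactly three zeros $z_1<z_2<z_3$ in $[0,1]$, and w.h.p.*
$$\Delta(F)=\{0,1,\dots,d_1\}\cup\{d_2,d_2+1,\dots,d_3\}$$
*for integers $d_1,d_2,d_3$ satisfying*
$$\Big|\frac{d_1}N-z_1\Big|\le2^{-(1-c)K},\qquad \Big|\frac{d_2}N-z_2-\Gamma2^{-cK}\Big|\le\varepsilon2^{-cK},\qquad\Big|\frac{d_3}N-z_3+\Gamma2^{-cK}\Big|\le\varepsilon2^{-cK}.$$
*Here $\Gamma=2z/\ln\frac{1-z}z$, where $z<\frac12$ solves $H(z)=(2c-1)\ln2$.*

As $K\to\infty$ we have $Kz_1\to\ln\frac c{2c-1}$, $z_2\to z$ and $z_3\to1-z$. Since $2d_1<d_2$, being within distance $d_1$ is an equivalence relation on solutions. So $d_1$ is the largest diameter of a region, $d_2$ is the smallest distance between two regions, and $d_3$ is the diameter of the solution set.

Next we give the threshold to second order.

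**Theorem 1.3.** *For fixed $x\in(0,1)\setminus\{\frac12\}$, both $\liminf_N\alpha_N(K,x)$ and $\limsup_N\alpha_N(K,x)$ equal*
$$\alpha_{UB}(K,x)-\big(\bar x+o_K(1)\big)\,2^{K/2}e^{-KH(x)/2}.$$
*Moreover, both equal $(1-o_K(1))\,\alpha_{UB}(K,x)$ uniformly in $x\in(0,1)$.*

The correction is exponentially large in $K$. The leading term $2^{K-1}(\ln2+H(x))$ is the expression that [1] conjectured for its lower bound. Finally, we locate the density at which the gap opens. Put $\alpha_{\rm gap}=\min_{0\le x\le1/2}\alpha_{UB}(K,x)$. Above this density some distances below $N/2$ are missing, by [1].

**Theorem 1.4.** *For large $K$ and $\alpha\le\alpha_{\rm gap}-2^{2K/3}$, w.h.p. $\Delta(F)\supset\{0,\dots,\lfloor N/2\rfloor\}$. Furthermore, $\alpha_{\rm gap}=2^{K-1}\big(\ln2+(1+o_K(1))(\ln K)^2/K\big)$.*

Bounds on $\alpha_N$ leave a window of undecided distances at each endpoint, where further gaps could occur. We exclude them as follows. If $d\in\Delta(F)$ and $d+1\notin\Delta(F)$, no pair at distance $d$ can be moved apart by one flip. Near $d_2$ such pairs are exponentially rarer than pairs that cannot be moved closer. It therefore suffices to prove a lower bound that is accurate on the scale of this difference.

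First moments of locally extremal solutions go back to [11,12], and [13] uses extremality in distance. Balanced clause weights come from Achlioptas and Peres [14] and were adapted to pairs in [1]. The idea of removing the multiplicity caused by unconstrained variables before taking a second moment is central in [6,7]. We implement it with weights on literals.

Section 2 gives the upper bounds. Section 3 sets up the second moment, and Section 4 estimates it for large $K$. Section 5 proves Theorems 1.2–1.4, and Section 6 discusses what remains.

**Conventions.** The constants $C$ and those in $O(\cdot)$ depend only on $\varepsilon$, while $C_K$ may depend on everything except $N$. We take $K$ large, and then $N$ large. We write
$$q=e^{-aK},\qquad \beta(x)=1-(1-x)^{K-1},\qquad q_x=q^{\beta(x)}.$$

## 2. Upper bound: the first moment of extremal pairs

For a pair $s=(\sigma,\tau)$, let $A$ be the set of variables on which $\sigma$ and $\tau$ agree, and $D$ its complement. A *move* flips one variable in one of the two assignments. Moves in $D$ lower the distance by one, and moves in $A$ raise it by one. A pair of solutions is *minimal* if no lowering move gives a pair of solutions, and *maximal* if no raising move does. Clearly:

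$$\text{if }d\in\Delta(F)\text{ and }d-1\notin\Delta(F)\ (\text{resp. }d+1\notin\Delta(F)),\text{ there is a minimal (resp. maximal) pair at distance }d.\tag{1}$$

**Lemma 2.1.** *Let $a\in[\frac14,1]$, let $K\ge K_0(\varepsilon)$, and let $I\subset[0,1]$ be a closed interval. Among distances $d$ with $d/N\in I$, w.h.p. there is:*

*(a) no pair of solutions, if $f<0$ on $I$;*

*(b) no minimal pair, if $f(x)<xq_x$ on $I$;*

*(c) no minimal pair, if $I\subset[\varepsilon,1-\varepsilon]$ and $f(x)<2(x-\frac1K)q$ on $I$;*

*(d) no maximal pair, if $I\subset[\varepsilon,1-\varepsilon]$ and $f(x)<2(1-x-\frac1K)q$ on $I$.*

*Proof.* Take a Poisson number of clauses with mean $N\alpha$, so that distinct clauses have independent multiplicities. We show that the relevant expectations are exponentially small. Conditioning on the number of clauses then costs only a factor $O(\sqrt N)$.

Let $x=d/N$. The mean number of clauses violated by $\sigma$ or $\tau$ is $Na(2-(1-x)^K)+o(N)$. So the expected number of pairs of solutions at distance $d$ is $e^{Nf(x)+o(N)}$, which gives (a).

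Now condition on $\sigma$ and $\tau$ being solutions. A clause *blocks* the flip of $i$ in $\sigma$ if $i$ carries its only $\sigma$-true literal. These sets of clauses are disjoint for distinct $i$. The mean number of such clauses is $aK$ for $i\in A$. For $i\in D$ it is $aK\beta(x)+o(1)$, since $\tau$ satisfies the clause only if another of its variables is in $D$. All flips in $\sigma$ of variables of $D$ are therefore blocked with probability at most $e^{-Nxq_x+o(N)}$. This gives (b).

Call a clause *shared* if it has exactly one true literal under each of $\sigma$ and $\tau$. For $x\ge\varepsilon$, the mean number of shared clauses is $O(NK^2(1-\varepsilon)^{K-2})\le N/K^2$. So there are more than $N/K$ of them with probability at most $e^{-N/K}$. Each shared clause blocks two moves, and any other clause blocks at most one. The unshared clauses leave each move unblocked with probability at least $q$, independently over moves. Hence all $2d$ lowering moves are blocked with probability at most
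$$e^{-N/K}+(1-q)^{2d-2N/K}\le2e^{-2N(x-1/K)q}.$$
This gives (c). The same argument for the $2(N-d)$ raising moves gives (d). ∎

## 3. Lower bound: the second moment method

In Sections 3 and 4 we use a formula $\tilde F$ with a Poisson number of clauses, of mean $N\alpha$. Each clause has $K$ *slots*, filled with independent uniform literals.

Fix $\varepsilon>0$. Call $(x,a)\in[0,1]\times(\frac14,\ln2-\varepsilon)$ *admissible* if one of the following holds:

- (i) $f(x)>\varepsilon$;
- (ii) $x>\varepsilon/K$ and $f(x)>C_0\big(\sqrt{qq_x}+q_x^2+K^22^{-K}\big)$;
- (iii) $\varepsilon<x<1-\varepsilon$ and $f(x)>(2\bar x+\varepsilon)q$.

Note that $2^{-K}e^{\varepsilon K}\le q\le e^{-K/4}$ in this range.

**Theorem 3.1.** *There are $C_0$ and $K_0$, depending only on $\varepsilon$, such that for $K\ge K_0$ and admissible $(x,a)$,*
$$\liminf_{N\to\infty}\mathbf P\big(\lfloor Nx\rfloor\in\Delta(\tilde F)\big)>0.$$

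From now on $s=(\sigma,\tau)$ and $s'=(\sigma',\tau')$ range over pairs at distance $d=\lfloor Nx\rfloor$, and we write $x$ for $d/N$. Primed quantities refer to $s'$.

The *state* of a literal $\ell$ is $\omega=(\ell(\sigma),\ell(\tau))\in\{-1,1\}^2$. Let $\pi$ be the law of the state of a uniform literal. Let $\rho$ be the joint law of its states under $s$ and $s'$. For $\delta,\delta'\in\{-1,1\}$, let $N_{\delta\delta'}$ be the set of variables with $\sigma_i\tau_i=\delta$ and $\sigma'_i\tau'_i=\delta'$. Put
$$R_{\delta\delta'}=\frac1N\sum_{i\in N_{\delta\delta'}}\sigma_i\sigma_i',\qquad R=\sum_{\delta,\delta'}|R_{\delta\delta'}|,\qquad T=R+\Big|\frac{|D\cap D'|}N-x^2\Big|.$$
Every entry of $\rho-\pi\otimes\pi$ is at most $T$ in absolute value. For fixed $s$ and uniform $s'$, the products $\sigma_i\sigma'_i$ are independent signs given $D'$. Hoeffding's inequalities give
$$\mathbf P(R\ge t)\le16e^{-Nt^2/2},\qquad\mathbf P(T\ge t)\le18e^{-Nt^2/8}.\tag2$$

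Let $V$ be the indicator that a clause is violated by $\sigma$ or by $\tau$. Expectations of functions of a single clause refer to a uniform clause.

**Lemma 3.2.** *There is a function $w\ge0$ of the states of the $K$ slots, vanishing when $V=1$, such that*
$$w=1-V+O(K2^{-K}),\qquad\mathbf E[w\mid\text{state of one slot}]=1.\tag3$$
*It is invariant under permuting the slots and under exchanging $\sigma$ and $\tau$. The correlation $\psi=\alpha\,\mathbf E[(w-1)(w'-1)]$ satisfies*
$$\psi=\alpha\,\mathbf E[VV']+O(K^22^{-K}),\tag4$$
$$\psi\le36(3/4)^KR^2\quad\text{if }R\le1/2.\tag5$$

*Proof.* Describe a clause by the values $u_j=\ell_j(\sigma)$ and the pattern $\delta_j=\ell_j(\sigma)\ell_j(\tau)$. For a fixed pattern, $V$ is supported on at most two points $u$ of the cube. Let $P$ be the orthogonal projection onto affine functions of $u$. For every $\varphi$,
$$\|P(V\varphi)\|_\infty\le(K+1)2^{1-K}\|\varphi\|_\infty.$$
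So the equation $h=P(V(1+h))$ has a unique solution, and $\|h\|_\infty\le3K2^{-K}$. Set $w=(1-V)(1+h)$. Then $Pw=1$ for every pattern, which gives (3). The symmetries follow from uniqueness, and (4) follows from (3) and $\mathbf EV\le2^{1-K}$.

The Fourier expansion of $w-1$ in $u$ contains only sets $S$ with $|S|\ge2$. Its coefficients are those of $-V(1+h)$, so they are at most $3\cdot2^{-K}$ in absolute value. Average first over the signs of the literals, which removes the terms with $S\ne S'$, and then over their variables. This gives
$$\psi\le9\alpha4^{-K}\sum_{k\ge2}\binom KkR^k\le9\cdot2^{-K}(2R)^2(3/2)^K\qquad\text{for }R\le1/2.\qquad∎$$

Let $W_s$ be the product of $w$ over the clauses of $\tilde F$. By the Poisson change of measure, $\mathbf EW_s=1$ and, for any $G\ge0$,
$$\mathbf E[W_sW_{s'}G]=e^{N\psi}\,\mathbf E_{s,s'}[G].\tag6$$
Here $\mathbf E_{s,s'}$ refers to the Poisson formula in which the intensity of each clause is multiplied by $ww'$.

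Case (iii) needs a second weight, which favours extremal pairs. Call the variables of $D$ *minority variables* if $x\le\frac12$, and those of $A$ otherwise. A variable $i$ is *changed* if $(\sigma'_i,\tau'_i)\ne(\sigma_i,\tau_i)$.

**Lemma 3.3.** *In case (iii) there are positive functions $G_s$ of the formula, invariant under exchanging $\sigma$ and $\tau$, such that:*

*(a) $G_s\le\exp(CK^2qN)$;*

*(b) $\mathbf E[W_sG_s]\ge1/C_K$;*

*(c) $\mathbf E_{s,s'}[G_sG_{s'}]\le C_K\exp(NT^2/100)$;*

*(d) if $d(\sigma,\sigma')$ and $d(\tau,\tau')$ are at most $K^{-3}N$, and $J$ minority variables of $s$ are changed, then*
$$\mathbf E_{s,s'}[G_sG_{s'}]\le K^{-J/3}\exp\big((2\bar x+o_K(1))qN\big)+e^{-KqN}.$$

The proof is deferred to Sections 4.2–4.4.

## 4. Large $K$ analysis

### 4.1 Proof of Theorem 3.1

In cases (i) and (ii) put $G_s=1$. Let $Z$ be the average of $W_sG_s$ over $s$. Then $Z>0$ implies $d\in\Delta(\tilde F)$, and $\mathbf EZ\ge1/C_K$. Since $\mathbf P(Z>0)\ge(\mathbf EZ)^2/\mathbf EZ^2$, it suffices to bound $\mathbf EZ^2$. By (6), we must show that for fixed $s$ the average over $s'$ of
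$$e^{N\psi}\,\mathbf E_{s,s'}[G_sG_{s'}]$$
is at most $C_K$.

Let $N\xi_1$ and $N\xi_2$ be the distances of $\sigma'$ and $\tau'$ from the set $\{\sigma,\tau\}$. Put $\xi=\max(\xi_1,\xi_2)$ and $\kappa=K^{-1/2}$. Two assignments at distance $Ny$ both violate a uniform clause with probability $2^{-K}(1-y)^K$. We cover all $s'$ by four cases.

**Case 1: $R\le1/2$.** By (5) and Lemma 3.3(c), each term is at most $C_Ke^{NT^2/16}$. By (2), the average is bounded.

**Case 2: $R>1/2$ and $\xi_1,\xi_2>\kappa$.** Here $\alpha\mathbf E[VV']\le4e^{-\sqrt K}$. By (2), (4) and Lemma 3.3(a), the contribution is at most $16\exp(N(-\frac18+o_K(1)))$.

**Case 3: exactly one of $\xi_1,\xi_2$ is at most $\kappa$.** Here $\alpha\mathbf E[VV']\le a+2e^{-\sqrt K}$. The proportion of such $s'$ is at most $4e^{N(H(\kappa)-\ln2)}$. The contribution is exponentially small, because $a<\ln2-\varepsilon$.

**Case 4: $\xi\le\kappa$.** Put $\mathcal E=\alpha\mathbf E[V'(1-V)]\ge0$. Since $\alpha\mathbf EV'=a(2-(1-x)^K)$, equation (4) bounds the contribution by
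$$e^{N(-f(x)+O(K^22^{-K}))+o(N)}\sum_{s':\,\xi\le\kappa}e^{-N\mathcal E}\,\mathbf E_{s,s'}[G_sG_{s'}].\tag7$$
At most $4e^{2NH(\xi)}$ pairs $s'$ have a given value of $\xi$. As $H(\kappa)=o_K(1)$, this settles case (i). In cases (ii) and (iii) we have $x>\varepsilon/K$, and we split the sum further.

*The terms with $K^{-3}\le\xi\le\kappa$.* By symmetry, assume $d(\sigma,\sigma')=N\xi\le d(\tau,\sigma')$. Then $d(\tau,\sigma')\ge Nx/2$. A clause violated by $\sigma'$ is satisfied by $\sigma$ and $\tau$ if it meets both $\{i:\sigma_i\ne\sigma_i'\}$ and $\{i:\tau_i\ne\sigma_i'\}$. Using half of the slots for each set gives
$$\mathcal E\ge a\big(1-(1-\xi)^{\lfloor K/2\rfloor}\big)\big(1-(1-x/2)^{\lfloor K/2\rfloor}\big)\ge\min(1,K\xi)/C.$$
Hence $2H(\xi)-\mathcal E\le-K^{-2}/C$ throughout this range. By Lemma 3.3(a), these terms contribute an exponentially small amount to (7).

*The terms with $\xi<K^{-3}$.* Since $x>2K^{-3}$, the assignments $\sigma'$ and $\tau'$ are close to different members of $s$. At the cost of a factor $2$, assume that $\sigma'$ is close to $\sigma$ and $\tau'$ to $\tau$. At most $2K^{-3}N$ variables are then changed.

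We bound $N\mathcal E$ below by counting clauses with exactly one slot occupied by a changed variable $i$. Such a clause is violated by $\sigma'$ if the literal of $i$ is true under $\sigma$, the value $\sigma_i$ is flipped, and the other literals are false under $\sigma$. For $i\in A$ it is then satisfied by $\tau$. For $i\in D$ it is satisfied by $\tau$ if another of its variables is in $D$. The same holds with $\sigma$ and $\tau$ exchanged. Up to an error $O(1/K)$, the contribution of $i$ to $N\mathcal E$ is therefore at least:

| | flipped in one assignment | flipped in both |
|---|---|---|
| $i\in A$ | $aK$ | $aK(1+\beta)\ge2aK\beta$ |
| $i\in D$ | $aK\beta$ | $2aK\beta$ |

Because $s$ and $s'$ have the same distance, the number of single flips in $A$ equals the number in $D$. We may thus multiply the weights of these flips by $y$ and $1/y$ respectively, for any $y>0$. Summing over the variables independently gives
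$$\sum_{s':\,\xi<K^{-3}}e^{-N\mathcal E}\le2\exp\big(N(4yq+4q_x/y+2q_x^2)\big).\tag8$$
In case (ii), take $y=\sqrt{q_x/q}$. Then (7) is exponentially small if $C_0$ is large enough.

In case (iii) we have $q_x=(1+o_K(1))q$. The term $e^{-KqN}$ in Lemma 3.3(d) is negligible by (8) with $y=1$. The other term multiplies the weight of each changed minority variable by $K^{-1/3}$. Take $y=K^{-1/6}$ if the minority set is $D$, and $y=K^{1/6}$ otherwise. The exponent in (8) then becomes $O(K^{-1/6})qN$. So these terms contribute at most
$$\exp\big(N(-f(x)+(2\bar x+o_K(1))q)\big)$$
to (7), which is exponentially small. ∎

### 4.2 Proof of Lemma 3.3: construction and parts (a), (b)

Call a literal *tagged* if its variable is a minority variable and it is true under $\sigma$ or $\tau$. For a tagged literal of state $\omega$, let $\Lambda(\omega)\subset\{1,2\}$ record which of $\sigma$ (index 1) and $\tau$ (index 2) make it true. For other literals put $\Lambda=\emptyset$. Write $r=|\Lambda|$. The sum of $r$ over all literals is $2\bar xN$.

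A slot has *flag* 1 if the following three conditions hold:

- its literal has $1\in\Lambda$;
- it is the only $\sigma$-true slot of its clause;
- the clause has at least two $\tau$-true slots.

Flag 2 is defined symmetrically, and all other slots have flag 0. A clause has at most one slot with a nonzero flag. Put
$$p_k(\omega)=\mathbf E\big[w\,\mathbf 1\{\text{slot 1 has flag }k\}\mid\text{slot 1 has state }\omega\big].$$
By symmetry, $p_k(\omega)$ takes a single value $p$ for all $k\in\Lambda(\omega)$. By (3), $p_0(\omega)=1-rp$. Let $\mu=K\alpha/2$ be the mean degree of a literal. As $\varepsilon<x<1-\varepsilon$,
$$p=2^{1-K}\big(1+O(e^{-K/C})\big),\qquad\lambda:=\mu p=aK+O(e^{-K/C}).$$

For a tagged literal, let $D_\ell$ be its degree and $n=(n_k)_{k\in\Lambda}$ the numbers of its slots with each nonzero flag. We define a weight $g$ as a function of $n$ and $D_\ell$. Call the degree *typical* if $|D_\ell-\mu|\le\mu K^{-3}$, and put $g=1$ if it is not.

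For a typical degree, consider the multinomial law in which each of the $D_\ell$ slots independently has flag $k$ with probability $p_k$. Then $n_k$ has mean $m=pD_\ell=\lambda+O(K^{-2})$, and it vanishes with probability $q(1+O(K^{-2}))$. Let $\mathcal O=\{\text{some }n_k=0\}$ and $\mathcal B=\{1\le n_k\le K^2\text{ for all }k\in\Lambda\}$. Set
$$g=1-\Big(1-\frac1K\Big)\mathbf 1_{\mathcal O}+\Big(b_0+\sum_{k\in\Lambda}b_k(n_k-m)\Big)\mathbf 1_{\mathcal B}.$$
We choose the coefficients so that, under the multinomial law,
$$\mathbf E[g\mid D_\ell]=1,\qquad\mathbf E[g\,n_k\mid D_\ell]=pD_\ell.\tag9$$

Testing $g-1$ against $1$ and the $n_k-m$ gives a linear system. Its matrix is $\mathrm{diag}(1,m,\dots,m)+O(K^2q)$. Its right-hand side is $(rq,-\lambda q,\dots,-\lambda q)$, up to factors $1+O(1/K)$. So $b_0=rq(1+O(1/K))$ and $b_k=-q(1+O(1/K))$. On $\mathcal B$ this gives
$$g=1+q\sum_{k\in\Lambda}(1+\lambda-n_k)+O\Big(\frac qK\sum_{k\in\Lambda}(1+|n_k-\lambda|)\Big).\tag{10}$$
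In particular $1/K\le g\le1+CK^2q$ everywhere, and (9) holds for every degree. Put $g=1$ for untagged literals, and let $G_s$ be the product of $g$ over all literals. Part (a) follows.

We use the following representation twice. Clause weights and flags depend only on the states of the slots. So, given all these states, the literals in the slots are independent and uniform among literals in the prescribed states. Suppose that $X_t$ slots of each type $t$ are placed in this way on $N_0$ literals. The occupation numbers are then independent Poisson variables, with arbitrary means $\theta_t$, conditioned on their totals. For a positive function $\varphi$ of the occupation numbers of one literal,
$$\mathbf E\Big[\prod_\ell\varphi\ \Big|\ X\Big]=(\mathbf E_\theta\varphi)^{N_0}\,\frac{\mathbf Q_\theta(\text{totals}=X)}{\mathbf P_\theta(\text{totals}=X)}.\tag{11}$$
Here $\mathbf P_\theta$ is the Poisson product law, and $\mathbf Q_\theta$ is obtained by reweighting each literal by $\varphi/\mathbf E_\theta\varphi$.

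For (b), note that $\mathbf E[W_sG_s]$ is the mean of $G_s$ when the clause intensity is multiplied by $w$. Apply (11) to each tagged state, with flags as types, $\varphi=g$ and $\theta_k=\mu p_k$. By (9), $\mathbf E_\theta g=1$, and the totals have the same mean $N_0\theta$ under $\mathbf P_\theta$ and $\mathbf Q_\theta$. This is also the mean of $X$, whose variance is at most $C_KN$. So with probability at least $1/2$, all counts are within $C_K\sqrt N$ of their means.

On that range, the local limit theorem for sums of independent lattice vectors [15] bounds the ratio in (11) below by $1/C_K$. The theorem applies uniformly, because the one-literal laws have full support, have bounded moments and converge as $N\to\infty$. This proves (b).

### 4.3 Proof of Lemma 3.3(c)

If $T>K^{-2}$, the claim follows from (a). Assume $T\le K^{-2}$. Then $\rho=(1+O(T))\,\pi\otimes\pi$ entrywise, and each of the 16 *classes* $(\omega,\omega')$ contains at least $N/C$ literals.

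Within a class, the type of a slot is its pair of flags $(k,k')$. Put
$$\theta^0_{kk'}=\mu\,p_k(\omega)p_{k'}(\omega'),\qquad M(\theta)=\mathbf E_\theta[gg'],\qquad\|\theta\|=\frac{|\theta_{00}|}{\sqrt\mu}+\sum_{(k,k')\ne(0,0)}|\theta_{kk'}|.$$

*Step 1: $M$ is flat at $\theta^0$.* Under $\theta^0$, the flags for $s$ and for $s'$ are independent given the degree. So $M(\theta^0)=1$ by (9). Equation (9) also says that $g$ has mean 1 given the degree and the flag of one specified slot. A derivative of a Poisson expectation is the mean effect of adding one slot. Hence $\nabla M(\theta^0)=0$.

Now let $\|\theta-\theta^0\|\le1$. Each flag count vanishes with probability $O(q)$, and otherwise $gg'-1=O(K^2q)$. Thus $gg'-1$ has $L^2$ norm $O(\sqrt q)$, also after adding up to two slots.

In the directions $(k,k')\ne(0,0)$, write derivatives as finite differences. In the direction $(0,0)$, differentiate the Poisson density instead. The first and second derivatives then insert factors of $L^2$ norm $\theta_{00}^{-1/2}$ and $\sqrt2/\theta_{00}$. The Cauchy–Schwarz inequality and Taylor's formula give
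$$M(\theta)\le1+C\sqrt q\,\|\theta-\theta^0\|^2.\tag{12}$$

*Step 2: conditioning on the counts.* In each class apply (11) with $\varphi=gg'$ and $\theta=X/N_0$. Let $\Theta$ be the maximum of $\|\theta-\theta^0\|$ over the classes, and suppose $\Theta\le1$. By Stirling's formula, the denominator in (11) is at least $\prod_t\frac13(1+X_t)^{-1/2}$.

For the numerator, note that $gg'/M\ge K^{-2}/2$. Under $\mathbf Q_\theta$, each literal therefore has a law that is a mixture giving weight $K^{-2}/2$ to the Poisson law. Except with probability exponentially small in $N$, at least $K^{-2}N_0/4$ literals use this component. The totals then contain independent Poisson summands with means at least $K^{-2}X_t/4$. As $X_t\le C_KN$, the numerator is at most $C_K\prod_t(1+X_t)^{-1/2}$.

Combining this with (12), and using (a) when $\Theta>1$, we get
$$\mathbf E_{s,s'}[G_sG_{s'}\mid X]\le C_K\exp\big(C\sqrt q\,N\min(\Theta,1)^2\big).\tag{13}$$

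*Step 3: the means of the counts.* We have
$$\mathbf E_{s,s'}\theta_{kk'}=\mu\,\mathbf E\big[ww'\,\mathbf 1\{\text{slot 1 has flags }k,k'\}\mid\text{class of slot 1}\big].$$
This would equal $\theta^0_{kk'}$ if the other slots had law $\pi\otimes\pi$. Replacing that law by $\rho$ multiplies probabilities by $1+O(KT)$. So the means with $(k,k')\ne(0,0)$ change by $O(K^2T)$.

By (3), the sum of all the means is $\mu+\mu\mathbf E[(w-1)(w'-1)\mid\text{class}]$. The last term vanishes under $\pi\otimes\pi$, so under $\rho$ it is $O(\mu\cdot KT\cdot K^24^{-K})$. Altogether, $\|\mathbf E_{s,s'}\theta-\theta^0\|\le CK^2T$.

*Step 4: fluctuations.* Consider a sum over the clauses of a Poisson formula, with terms in $[0,K]$ and mean $m_0$. By Bernstein's inequality, it deviates from $m_0$ by $u$ or more with probability at most
$$2\exp\big(-u^2/(2K(m_0+u))\big).\tag{14}$$
The count of type $(0,0)$ has mean $O(\mu N)$, and the others have mean $O(KN)$. Hence $\Theta\le CK^2T+\Theta'$, where $\mathbf P(\Theta'\ge t)\le Ce^{-Nt^2/(CK^2)}$ for $t\le1$. Averaging (13) gives $C_K\exp(C\sqrt q\,K^4NT^2)$, which proves (c).

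### 4.4 Proof of Lemma 3.3(d)

Let $U$ be the number of literals with atypical degree. Under $\mathbf E_{s,s'}$, every literal has mean degree $\mu(1+O(K2^{-K}))$. If $U\ge qN/K$, there are $u=\lceil qN/(2K)\rceil$ literals whose degrees are all too large or all too small. By (14) and a union bound, this has probability at most
$$e^{CKu}\,e^{-u\mu K^{-7}/C}\le\exp(-2^{K/2}qN).$$
By (a), this event contributes at most $e^{-KqN}$.

Let $\bar g(n)$ be the maximum of $g$ over typical degrees, and let $\bar G_s$ be the product of $\bar g$ over tagged literals. Then $G_s\le K^U\bar G_s$. When $U<qN/K$, the factor $K^{2U}$ is $\exp(o_K(1)qN)$. By the Cauchy–Schwarz inequality and the symmetry between $s$ and $s'$, it remains to show that
$$\mathbf E_{s,s'}[\bar G_s^2]\le K^{-2J/3}\exp\big((2\bar x+o_K(1))qN\big).\tag{15}$$
Each clause has at most one nonzero flag for $s$. So all the counts $n_k$ are independent Poisson variables, and the expectation factorizes.

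Take a tagged literal of an unchanged variable. A clause in which it has flag 1 is satisfied by $\sigma'$. The fraction of these clauses violated by $\tau'$ is $O((1-x+K^{-3})^{K-1})$. Flag 2 is symmetric. So each $n_k$ has mean $\lambda+O(e^{-K/C})$. Then $\mathcal O$ has probability $(r+o_K(1))q$, and (10) gives $\mathbf E_{s,s'}[(\bar g-1)\mathbf 1_{\mathcal B}]\le(r+o_K(1))q$. Therefore
$$\mathbf E_{s,s'}[\bar g^2]\le1-rq+2rq+o_K(1)q=1+(r+o_K(1))q.$$

Now take a changed minority variable, say with $\sigma'_i\ne\sigma_i$. Let $\ell$ be its $\sigma$-true literal. A clause in which $\ell$ has flag 1 has $w'=0$ unless another of its slots holds a changed variable. So $n_1$ has mean $O(K\cdot K\cdot K^{-3})$, and $\mathbf E_{s,s'}[\bar g^2]\le K^{-2}+C/K$. The opposite literal contributes a factor at most 2. The variable thus contributes at most $K^{-2/3}$.

Multiplying these bounds and using $\sum r=2\bar xN$ gives (15). ∎

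## 5. Proof of Theorems 1.2–1.4

### 5.1 General tools

Let $B(N,p)$ be the formula that contains each clause independently with probability $p$. Its *density* is $p2^K\binom NK/N$. We use the general sharpness theorem of [1, Section 5], which rests on the work of Friedgut and Bourgain [16].

**Theorem 5.1** ([1]). *Let $K\ge3$, and let $J_N\subset\{0,\dots,N\}$ be nonempty. There is a sequence $\alpha_N$ with the following property for every $\eta>0$. The probability that $\Delta(B(N,p))$ meets $J_N$ tends to $1$ at density $(1-\eta)\alpha_N$, and to $0$ at density $(1+\eta)\alpha_N$.*

This treats one distance at a time. The next lemma lets us treat all distances together.

**Lemma 5.2.** *Let $F=B(N,p)$ have fixed density $\alpha$, and let $\eta>0$. There is $\gamma>0$ such that, with $r=\lfloor\gamma N\rfloor$, we can couple $F$ and $F'=B(N-r,(1+\eta)p)$ so that w.h.p.*
$$\Delta(F)\supset\Delta(F')+\{0,\dots,r\}.$$

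*Proof.* Let $i(F)$ be the number of variables that occur in no clause. W.h.p. $i(F)=(e^{-K\alpha}+o(1))N$. Put $i_0=\lfloor e^{-K\alpha}N/2\rfloor$ and take $\gamma\le e^{-K\alpha}/4$. Delete $r$ of these unused variables, chosen uniformly, and relabel the remaining variables in order. The resulting formula $F^\circ$ satisfies $\Delta(F)=\Delta(F^\circ)+\{0,\dots,r\}$.

Let $\nu_p$ be the law of $B(N-r,p)$. The probability that $F^\circ=\Phi$ is proportional to $\nu_p(\Phi)\big/\binom{i(\Phi)+r}r$. Replace $i(\Phi)$ by $\max(i(\Phi),i_0)$ in this expression and renormalize. This only lowers the weight of an event of probability $o(1)$, so the new law is within $o(1)$ of the old one in total variation.

Adding a clause lowers $i(\Phi)$ by at most $K$. Under the new law, the conditional odds that a clause is present, given all other clauses, are therefore at most
$$\frac p{1-p}\Big(1+\frac r{i_0}\Big)^K.$$
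For small $\gamma$, the conditional probability is thus at most $(1+\eta)p$. Revealing the clauses one at a time gives a coupling in which $F^\circ\subset F'$ w.h.p. ∎

**Proposition 5.3.** *Let $K\ge K_0(\varepsilon)$, and suppose that $(x,a)$ is admissible for all $x$ in a closed interval $I$. Then w.h.p. $\Delta(F_K(N,N\alpha))$ contains every integer $d$ with $d/N\in I$.*

*Proof.* Admissibility is an open condition, so it holds on $I$ for some $a'>a$. Delete from $\tilde F$ the clauses with a repeated variable and the duplicate clauses. This gives a formula $B(N,p)$ with the same asymptotic density. Theorems 3.1 and 5.1 now show that, for each $x\in I$, the distance $\lfloor Nx\rfloor$ is present w.h.p. at every fixed density below $2^Ka'$.

Choose $a''>a$ and $\eta>0$ with $(1+\eta)a''<a'$, and apply Lemma 5.2 at density $2^Ka''$. Take a finite grid in $I$ with spacing at most $\gamma/2$, containing both endpoints. W.h.p. $\Delta(F')$ contains $\lfloor(N-r)x\rfloor$ for all grid points $x$. Adding $\{0,\dots,r\}$ covers all the required integers. Since $a<a''$, monotonicity transfers the conclusion to $F_K(N,N\alpha)$. ∎

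### 5.2 Proof of Theorem 1.2

We may assume $\varepsilon<1/10$. For part 1, monotonicity lets us take $c=\frac12-\varepsilon$. Then $f\ge2\varepsilon\ln2>\varepsilon$ on $[0,1]$, and Proposition 5.3 applies.

For part 2 we have $q=2^{-cK}$. We use Lemma 2.1 and Proposition 5.3 with a parameter $\varepsilon'$ that is sufficiently small in terms of $\varepsilon$. Uniformly in $c$,
$$f(y/K)\to(1-2c+ce^{-y})\ln2\ \text{ for bounded }y,\qquad|f(x)-H(x)+(2c-1)\ln2|\le e^{-Kx}.$$
The first limit has a simple zero at $y_1=\ln\frac c{2c-1}$. The function $H(x)-(2c-1)\ln2$ has simple zeros at $z$ and $1-z$, and $z$ is bounded away from $0$ and $\frac12$. The derivatives also converge near these points. So $f$ has exactly three zeros, and it is positive exactly on $[0,z_1)\cup(z_2,z_3)$. By Lemma 2.1(a), no distances occur in any fixed closed subinterval of $(z_1,z_2)$ or $(z_3,1]$.

**The endpoint $d_1$.** Put $t=2^{-(1-c+\varepsilon/2)K}$. For $|Kx-y_1|\le\eta$, with $\eta$ a small constant, $-f'(x)$ is of order $K$ and
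$$q_x=2^{-(1-c+O(\eta)+o_K(1))K}.$$
Both $\frac12$ and $2(1-c)$ are at least $1-c+\varepsilon$. So the right-hand side of (ii) is less than $t$ on this range. Hence $[0,z_1-t]$ is admissible: use (ii) when $Kx\ge y_1-\eta$, and (i) otherwise. All distances in this interval are present.

For $|x-z_1|\le2t$ we have $f(x)\le CKt<xq_x$. By Lemma 2.1(b) and (1), if a distance $d$ in this window is present, so is $d-1$. The first part of the spectrum is therefore an interval $\{0,\dots,d_1\}$, with $|d_1/N-z_1|\le2t$.

**The endpoints $d_2$ and $d_3$.** Put $L=\ln\frac{1-z}z$, so that $L\Gamma=2z$. For bounded $y$,
$$f(z_2+yq)=(Ly+o_K(1))q.$$
Let $t_\pm=z_2+(\Gamma\pm\eta)q$, where $\eta<\min(\varepsilon/2,\Gamma)$ is a constant with $2z+3L\eta<2(1-z)$.

- On $[z_2-q,t_-]$ we have $f(x)<2(x-\frac1K)q$. By Lemma 2.1(c) there is no minimal pair in this range. The distances at its lower end are absent, so by (1) all its distances are absent.
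- On $[t_-,t_++\eta q]$ we have $f(x)<2(1-x-\frac1K)q$. By Lemma 2.1(d) and (1), if a distance $d$ in this range is present, so is $d+1$.

The same two statements hold near $z_3$, with minimal and maximal pairs exchanged, for the points $t'_\pm=z_3-(\Gamma\pm\eta)q$.

Finally, (iii) holds at $t_+$ and $t'_+$ when $\varepsilon'<L\eta/2$. It also holds between them, since $|f'|\ge L/2$ on fixed neighbourhoods of the two zeros and $f$ is bounded below by a positive constant on the rest of the interval. By Proposition 5.3, all distances in $[t_+,t'_+]$ are present. So the rest of the spectrum is a single interval, with endpoints as stated. ∎

### 5.3 Proof of Theorem 1.3

Put
$$a_*(x)=\frac{\ln2+H(x)}{2-(1-x)^K}.$$
Then $\alpha_{UB}=2^Ka_*+O(1)$ and $f(x)=(2-(1-x)^K)(a_*(x)-a)$.

Fix $x\ne\frac12$, and take $a=a_*-te^{-a_*K}$ with $t>0$ fixed. Then $a$ is bounded away from $\ln2$, and $f(x)=(2t+o_K(1))q$. If $t>\bar x$, condition (iii) holds for small $\varepsilon$. So $F$ is $x$-satisfiable w.h.p.

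Suppose instead that $t<\bar x$ and $x<\frac12$. Near $x$, the derivative $f'$ converges to a positive limit. So Lemma 2.1(c) applies on an interval $[x-Cq,x+\eta q]$, with $f<0$ at its lower end. By (1), no distance in that interval is present. For $x>\frac12$, use maximal pairs in the same way. Since
$$2^Ke^{-a_*K}=(1+o_K(1))\,2^{K/2}e^{-KH(x)/2}\to\infty,$$
the first assertion follows.

For the second, treating $x\le(\ln K)/K$ and $x>(\ln K)/K$ separately shows that $\frac12\ln2\le a_*(x)\le\ln2+o_K(1)$ uniformly. For a small fixed $\eta$ and $a=(1-\eta)a_*(x)$, we have $f(x)\ge\eta\ln2$. So (i) holds with $\varepsilon=\eta/2$, and $F$ is $x$-satisfiable w.h.p. The matching upper bound is Lemma 2.1(a). ∎

### 5.4 Proof of Theorem 1.4

Evaluating $a_*$ at $x=(\ln K)/K$ gives the upper estimate for $\alpha_{\rm gap}$. For the lower estimate, put $x_0=(\ln K-3\ln\ln K)/K$. If $x\le x_0$, then $(1-x)^K\ge(1-o_K(1))(\ln K)^3/K$. If $x_0\le x\le\frac12$, then $H(x)\ge(1-o_K(1))(\ln K)^2/K$. Either bound suffices.

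By monotonicity, take $\alpha=\alpha_{\rm gap}-2^{2K/3}$. Then $a=\frac12\ln2+o_K(1)$, and $f\ge2^{-K/3}/2$ on $[0,\frac12]$. Where $(1-x)^K\ge1/10$, condition (i) holds with $\varepsilon=1/100$. Elsewhere $\beta(x)\ge4/5$, so the right-hand side of (ii) is at most $2^{-(0.45-o_K(1))K}$, and (ii) holds. Proposition 5.3 completes the proof. ∎

## 6. Discussion and conclusion

For large $K$ and $1/2<c<1$, the distance spectrum has exactly one internal gap. Its upper interval is shorter than the first moment predicts. The cause is that a typical pair admits about $2\bar xqN$ moves towards the nearer end of that interval, while the extreme pair admits none.

Our results have three limitations.

- We do not prove that $d_1/N$, $d_2/N$ and $d_3/N$ converge at fixed $K$. We only confine them to the windows of Theorem 1.2. If $\alpha_N(K,x)$ converges for every $x$, which is the other part of Conjecture 1.1, then the endpoints converge in probability for all but countably many $\alpha$ in our range. Indeed, only countably many level sets of the limiting threshold can contain an interval. For every other $\alpha$, $x$-satisfiability obeys a zero–one law on a dense set of $x$.
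- The constant $K_0$ is not explicit.
- Theorem 1.2 requires $c$ to stay away from $\frac12$ and $1$, and the second-order formula is not proved at $x=\frac12$. Substituting $x=\frac12$ formally gives $2^K\ln2-\frac12(1+\ln2)+o_K(1)$, which is the known expansion of the satisfiability threshold [6,7]. This suggests that the formula remains valid there.

## References

1. H. Daudé, M. Mézard, T. Mora, R. Zecchina, Pairs of SAT-assignments in random Boolean formulæ, *Theoret. Comput. Sci.* 393 (2008) 260–279.
2. M. Mézard, T. Mora, R. Zecchina, Clustering of solutions in the random satisfiability problem, *Phys. Rev. Lett.* 94 (2005) 197205.
3. D. Achlioptas, F. Ricci-Tersenghi, On the solution-space geometry of random constraint satisfaction problems, arXiv:cs/0611052.
4. D. Achlioptas, A. Coja-Oghlan, Algorithmic barriers from phase transitions, *Proc. FOCS* 2008.
5. E. C. Kızıldağ, Sharp thresholds for the overlap gap property: Ising $p$-spin glass and random $k$-SAT, arXiv:2309.09913.
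6. A. Coja-Oghlan, K. Panagiotou, The asymptotic $k$-SAT threshold, *Adv. Math.* 288 (2016).
7. J. Ding, A. Sly, N. Sun, Proof of the satisfiability conjecture for large $k$, *Ann. of Math.* 196 (2022).
8. G. Carenini, Electronic Colloquium on Computational Complexity, report 229 (2026).
9. D. Achlioptas, F. Vorobyev, The random $k$-SAT threshold, arXiv:2612.21251.
10. K. He, Z. Li, K. Yang, Condensation and counting in random $k$-SAT, arXiv:2612.43793.
11. L. Kirousis, E. Kranakis, D. Krizanc, Y. Stamatiou, Approximating the unsatisfiability threshold of random formulas, *Random Structures Algorithms* 12 (1998).
12. O. Dubois, Y. Boufkhad, A general upper bound for the satisfiability threshold of random $r$-SAT formulae, *J. Algorithms* 24 (1997).
13. U. Feige, A. Flaxman, D. Vilenchik, On the diameter of the set of satisfying assignments in random satisfiable $k$-CNF formulas, arXiv:0902.2012.
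14. D. Achlioptas, Y. Peres, The threshold for random $k$-SAT is $2^k\log2-O(k)$, *J. Amer. Math. Soc.* 17 (2004).
15. R. N. Bhattacharya, R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976, Chapter 5.
16. E. Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J. Bourgain), *J. Amer. Math. Soc.* 12 (1999).
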